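\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\bc}{\bar c}
\newcommand{\bmu}{\bar\mu}

\begin{document}
\title{Existence of underlying structures and exact scale identities\\ for effective QFTs to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scale identities of effective QFTs with underlying structures rest on a postulate: unsubtracted amplitudes have a finite limit when the underlying scales are removed. We prove that such structures exist to all loop orders. One sequence of smooth cutoff functions, inserted in the propagators and independent of masses and couplings, makes every massive Euclidean Feynman integral in four dimensions converge without counterterms. The sequence can be arbitrarily close to an ordinary cutoff, but it cannot be real. We determine all possible limits and show that they are labeled by a linear space of agent constants. Each limit obeys a Callan-Symanzik equation graph by graph, and for given dimensionless constants exactly one has scale independent anomaly coefficients. Finally we show that some local terms are fixed for every such structure, whereas momentum subtraction in $\phi^4$ theory is realized to all orders.
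\end{abstract}
\maketitle

\section{Introduction}

A QFT with ultraviolet divergences is usually regarded as the low energy part of a theory that has none. On this view Yang \cite{Yang} based a derivation of the scale Ward-Takahashi identity and the Callan-Symanzik (CS) equation in which nothing is subtracted. He postulates that the amplitudes of the underlying theory have a finite limit $L_{\{\sigma\}}$ when the underlying scales $\{\sigma\}$ are removed at fixed Lagrangian constants. The underlying structures then survive only through finite ``agent constants''. In Ref.~\cite{Yang} and its sequels \cite{Yang2} this limit is assumed rather than constructed.

Realizations are known at one loop. Extending conditions of Pauli and Villars \cite{PV}, Anselmi \cite{Ans} made the regulator fields of gravity cancel their own divergences, and left higher loops open. The enhanced regulators of Padilla and Smith \cite{PS} remove one-loop power divergences but leave the logarithms. The finite CS method \cite{MS} obtains renormalized functions order by order from differential equations, without exhibiting them as limits of unsubtracted integrals. The closest all-order result known to us is the support theorem of Hairer and Sch\"onbauer \cite{HS} for subcritical stochastic PDEs, where rapidly oscillating shifts of the noise generate a subgroup of the renormalization group. We borrow from it the idea that a high frequency perturbation can imitate a counterterm.

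In this paper we construct the limit to all orders. The underlying structure is a form factor $K_n(k^2)$ on each propagator, with vertices, masses and couplings untouched. Our main result is that {\bf one sequence $K_n$, equal to $1$ for $|k|\le n$, makes every massive Euclidean Feynman integral converge to a renormalized amplitude}. Overlapping divergences and nonrenormalizable vertices are included. We also find all the limits that can arise. To our knowledge neither statement was known beyond one loop. The difficulty is that a graph with $\nu$ lines is a polynomial of degree $\nu$ in $K_n$, so that a single function of one variable must solve arbitrarily many nonlinear equations.

In section two we find when the limit exists and what it depends on. Section three, the core of the paper, constructs the underlying structures. The scale identity is derived in section four. Section five treats the constraints on local terms and renormalization schemes, and section six is a summary.

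\section{Underlying structures and their low energy limit}

We first fix the class of integrals. We work in four Euclidean dimensions. A graph $G$ is connected and may have multiple lines and self-loops. Each line $e$ is oriented and carries a mass $m_e$ and a monomial $k^{a_e}$ in the components of its momentum. An external momentum enters at every vertex, and $z=(p,m)$ collects the independent external momenta and the masses. A \emph{form factor} $f(k)$ is a smooth complex function of $k^2$ with compact support. For a graph with $L$ loops put
\begin{equation}
A_G[f](z)=\int\prod_{i=1}^{L}\frac{d^4\ell_i}{(2\pi)^4}\prod_e f(k_e)C_e(k_e),\qquad
C_e(k)=\frac{k^{a_e}}{k^2+m_e^2},\qquad \omega_G=4L+\sum_e(|a_e|-2).
\end{equation}
Any Feynman integral with polynomial vertices and propagators of the form polynomial$/(k^2+m^2)$ is a finite combination of these, with coefficients polynomial in $z$. Homogeneity is exact:
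\begin{equation}
A_G[f(\cdot/s)](z)=s^{\omega_G}A_G[f](z/s). \label{hom}
\end{equation}

A \emph{block} is a single self-loop, or a graph with at least two lines in which any two lines lie on a common circuit. A \emph{sub-block} of $G$ is a set of its lines that forms a block. Every graph decomposes into maximal blocks and bridges, and $A_G[f]$ is the product of their amplitudes, with arguments linear in $z$. We call this \emph{factorization}. Expanding in the set $S$ of lines that carry $g$, we also have
\begin{equation}
A_G[f+g]=\sum_{S}\int_{G/S}\ \prod_{e\notin S}f(k_e)C_e(k_e)\prod_{H}A_H[g](z^H). \label{split}
\end{equation}
Here $H$ runs over the connected components of $S$, and $z^H$ is linear in $z$ and in the momenta of the other lines. The integral is over the loop momenta of the contracted graph $G/S$. These are confined to the support of $f$.

Let $\|f\|_j=\max_{i\le j}\sup_k|(k\cdot\partial_k)^if|$, a dilation invariant norm. An \emph{underlying structure} is a sequence of form factors such that
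\begin{equation}
K_n(k)=1\ \text{ for } |k|\le\Lambda_n,\qquad 2\le\Lambda_n\to\infty,\qquad \sup_n\|K_n\|_j<\infty\ \text{ for every } j. \label{US}
\end{equation}
The last condition says that $K_n$ varies near $k$ only on the scale $|k|$, so it hides no low scale. The operation $L_{\{\sigma\}}$ is the limit $n\to\infty$. We fix a real form factor $\chi$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$, and write $\chi_\lambda=\chi(\cdot/\lambda)$.

Next we define the agent constants. Let $\cV$ be the space of form factors that vanish near $k=0$. For $f\in\cV$ the amplitudes are smooth at all real $z$, including $z=0$. For a block $B$ let
\begin{equation}
T_B(f)=\text{Taylor polynomial of degree $\omega_B$ of $A_B[f]$ at $z=0$},
\end{equation}
with $T_B=0$ if $\omega_B<0$. For a finite set $\cB$ of blocks, let $\cA_\cB$ be the complex linear span of the vectors $(T_B(f))_{B\in\cB}$, $f\in\cV$. The \emph{space of agent constants} $\cA$ consists of the families of polynomials $\bc=(\bc_B)$ whose restriction to every finite $\cB$ lies in $\cA_\cB$. Thus $\bc$ need only obey the linear relations that the Taylor coefficients obey identically in $f$.

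Replacing $f$ by $tf(\cdot/s)$ shows that $\cA$ is graded by the number of lines of $B$ and by the mass dimension $\omega_B-|w|$ of the coefficient of $z^w$. Each graded part of an element of $\cA$ is again in $\cA$.

We now study the limit by the flow equation method \cite{Pol}, applied to single graphs. Put
\begin{equation}
W^\lambda_{n,G}=A_G[K_n(1-\chi_\lambda)]\quad(\lambda\ge1),\qquad \bc_{n,B}=T_B(K_n-\chi).
\end{equation}
For a block, differentiation gives
\begin{equation}
\lambda\partial_\lambda W^\lambda_{n,B}(z)=-\sum_{e\in B}\int\frac{d^4k}{(2\pi)^4}\,K_n(k)\,\lambda\partial_\lambda\chi_\lambda(k)\,C_e(k)\,W^\lambda_{n,B-e}(z^{e,k}). \label{flow}
\end{equation}
The graph $B-e$ is connected, and $z^{e,k}$ is $z$ with the momenta at the two ends of $e$ shifted by $\mp k$. A graph without lines has amplitude $1$. The integrand is supported in $\lambda\le|k|\le2\lambda$.

Say that $F^\lambda(z)$ has \emph{index} $\omega$ if, for every multi-index $w$ and all $M,\epsilon>0$,
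\begin{equation}
|\partial_z^wF^\lambda(z)|\le \text{const}\cdot\lambda^{\omega-|w|+\epsilon}\qquad(\lambda\ge1,\ |z|\le M\lambda). \label{index}
\end{equation}
Suppose that each $\bc_{n,B}$ is bounded in $n$. We claim that $W_{n,G}$ has index $\omega_G$, uniformly in $n$, and use induction on the number of lines.

A bridge has index $|a_e|-2$ by Eq.~\eqref{US}, and indices add in products. By factorization it suffices to treat a block $B$. The right side of Eq.~\eqref{flow} has index $4+|a_e|-2+\omega_{B-e}=\omega_B$. For $|w|>\omega_B$ we take $\epsilon<1$ and integrate from $\lambda$ to infinity, where $W_{n,B}$ vanishes. This proves Eq.~\eqref{index} for such $w$, without using $\bc_{n,B}$ itself. For $|w|\le\omega_B$ and $z=0$ we integrate from $1$ to $\lambda$, with initial values given by $\bc_{n,B}$. Taylor's formula then extends the bound to $|z|\le M\lambda$, and the claim is proved.

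Suppose further that $\bc_{n,B}\to\bc_B$ for every $B$, so that $\bc\in\cA$. By the bounds, Eq.~\eqref{flow} and the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which all $W^\lambda_{n,G}$ converge. The convergence is locally uniform in $(\lambda,z)$, with all $z$ derivatives. Any limit $W$ has four properties:
\begin{enumerate}
\item[(a)] it factorizes, with the factor $(1-\chi_\lambda)C_e$ for a bridge;
\item[(b)] it solves Eq.~\eqref{flow} with $K_n$ replaced by $1$;
\item[(c)] $W_G$ has index $\omega_G$;
\item[(d)] the Taylor polynomial of degree $\omega_B$ of $W^1_B$ is $\bc_B$.
\end{enumerate}

These properties determine $W$. Indeed, let two solutions of (a)--(c) agree on all graphs with fewer lines than a block $B$. By (b) their difference on $B$ is independent of $\lambda$. By (c), letting $\lambda\to\infty$, its derivatives of order above $\omega_B$ vanish. So it is a polynomial of degree at most $\omega_B$, which (d) fixes.

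Hence the whole sequence $W_n$ converges. For positive masses, Eq.~\eqref{split} with $f=\chi$ gives
\begin{equation}
A_G[K_n]\longrightarrow\Gamma_G[\bc]=\sum_S\int_{G/S}\ \prod_{e\notin S}\chi(k_e)C_e(k_e)\prod_HW^1_H(z^H). \label{Gamma}
\end{equation}
If $\bc$ and $\bc'$ agree on all blocks with fewer lines than $B$, the same argument yields
\begin{equation}
\Gamma_B[\bc]-\Gamma_B[\bc']=\bc_B-\bc'_B. \label{diff}
\end{equation}
In particular, different agent constants give different limits.

Conversely, suppose that all $A_G[K_n]$ converge pointwise for positive masses. Assume inductively that $\bc_n$ is bounded on the blocks with fewer lines than $B$. In Eq.~\eqref{split} for $A_B[K_n]$ the terms with $S\ne B$ are then bounded, and so is the Taylor remainder $W^1_{n,B}-\bc_{n,B}$. The polynomials $\bc_{n,B}$ are therefore bounded at each point of an open set, so their coefficients are bounded. All subsequential limits of $\bc_n$ give the same $\Gamma$, and by Eq.~\eqref{diff} they coincide. We have proved the following.

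\medskip\noindent{\bf Theorem 1.} \emph{For an underlying structure $K_n$, all massive amplitudes $A_G[K_n]$ converge if and only if all $T_B(K_n-\chi)$ converge. The limit $\bc$ of the latter lies in $\cA$. The amplitudes then converge locally uniformly, with all derivatives, to functions $\Gamma_G[\bc]$ that depend only on $\bc$. The map $\bc\mapsto\Gamma[\bc]$ is injective.}\medskip

Properties (a)--(d) are those that define renormalized amplitudes in the flow equation method, with $\bc$ as the renormalization conditions. For the relation of that method to BPHZ subtraction see Ref.~\cite{BLM}. Ordinarily the conditions are met by adjusting counterterms. Here they must be met by $K_n$ alone.

\section{Realization of the agent constants}

We now show that every $\bc\in\cA$ occurs. We use the principle, going back to Birch \cite{Birch} and developed by Ananyan and Hochster \cite{AH}, that polynomials of high rank behave like independent variables. The version we need is proved below.

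For a homogeneous polynomial $P$ of degree at least two on a finite dimensional complex space, let $\rho(P)$ be the codimension of the cone $\{\nabla P=0\}$. Two standard facts will be used.
\begin{enumerate}
\item[(R1)] The condition $\rho(P)\ge b$ is Zariski open in the coefficients of $P$. This is the semicontinuity of fiber dimension in projective families.
\item[(R2)] $\rho(P\circ\iota)\le\rho(P)$ for any linear map $\iota$. Indeed, the preimage of the cone of $P$ has no larger codimension and lies in the cone of $P\circ\iota$.
\end{enumerate}

{\bf Step 1: Gaussian form factors.} Let $F(f)$ be a finite linear combination of coefficients of $T_B(f)$, over blocks with exactly $\nu$ lines. Assume that $F$ does not vanish identically on $\cV$. It is a sum of loop integrals of products of line factors $\partial_k^w[f(k)k^a(k^2)^{-1-i}]$. Write $x=k^2$ and
\begin{equation}
|f|_*=\sup_{x>0}\,(x^s+x^{-s})\sum_{j\le J}|(x\partial_x)^jf|.
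\end{equation}
For large integers $s$ and $J$, each line factor is bounded by a constant times $|f|_*(1+|k|)^{-5}$. Loop momenta can be chosen among the line momenta. So the symmetric multilinear form $F(f_1,\dots,f_\nu)$ associated with $F$ is continuous in this norm.

It therefore extends to the functions $f_\alpha=x^{s+1}e^{-\alpha x}$, $\alpha>0$, which are limits of elements of $\cV$. Put
\begin{equation}
\Phi(\alpha_1,\dots,\alpha_\nu)=F(f_{\alpha_1},\dots,f_{\alpha_\nu}). \label{Phi}
\end{equation}
The line factors are now polynomials times Gaussians. Gaussian integration in four dimensions shows that $\Phi$ is a symmetric rational function. Its denominator is a product of powers of the Kirchhoff polynomials
\begin{equation}
U_B=\sum_{\text{spanning trees }\tau}\ \prod_{e\notin\tau}\alpha_e,
\end{equation}
with their variables permuted.

The function $\Phi$ is not zero. Any $f\in\cV$ can be written as $x^{s+1}e^{-x}g(e^{-x})$ with $g$ smooth on $[0,1]$. Approximating $g$ by polynomials in $C^J$ approximates $f$ in $|\cdot|_*$ by combinations of the $f_\alpha$. So $\Phi=0$ would imply $F=0$.

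Nor is $\Phi$ a polynomial. Since $|f_{t\alpha}|_*=O(1/t)$, it tends to zero along every ray of the positive orthant. Thus $\Phi$ has a pole.

{\bf Step 2: The rank is unbounded.} Let $\nu\ge2$. A block has no bridge, so $U_B$ has degree exactly one in each variable. It is also irreducible, as is well known. A factorization would split the lines into two nonempty sets $E_1,E_2$ such that all spanning trees have equally many lines in $E_1$. Take a circuit through $e\in E_1$ and $e'\in E_2$, remove $e$, and extend the rest to a spanning tree. Exchanging $e'$ for $e$ gives a spanning tree with one more line in $E_1$, a contradiction.

Consequently $\Phi=\Psi/U^r$ with $r\ge1$, where $U$ is a permuted Kirchhoff polynomial and $\Psi$ is regular and nonzero at generic points of the irreducible hypersurface $Z=\{U=0\}$. Since $U=0$ can be solved for any one variable, omitting any coordinate maps $Z$ onto a dense subset of $\mathbb C^{\nu-1}$.

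Fix $N$ and use indices $I=(i,e)$ with $1\le i\le N$, $1\le e\le\nu$. For $\alpha\in\mathbb C^{N\nu}$ consider the polynomial
\begin{equation}
P_\alpha(\xi)=\sum_{I_1,\dots,I_\nu}\Phi(\alpha_{I_1},\dots,\alpha_{I_\nu})\,\xi_{I_1}\cdots\xi_{I_\nu}.
\end{equation}
It depends rationally on $\alpha$, and for positive $\alpha$ it equals $F(\sum_I\xi_If_{\alpha_I})$.

Choose a generic point $(a^1,\dots,a^N)$ of $Z^N$. Call $(I_1,\dots,I_\nu)$ \emph{mixed} if it is not a permutation of $((i,1),\dots,(i,\nu))$ for any $i$. A mixed tuple omits an index from every group $i$, so its distinct arguments vary independently over a dense set. Kirchhoff polynomials have positive coefficients and stay nonzero when variables are identified. Hence at our generic point $\Phi$ is regular on all mixed tuples.

Now let $\alpha^i(\epsilon)\to a^i$ with $U(\alpha^i(\epsilon))=\epsilon$. Only the unmixed tuples are singular, and
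\begin{equation}
\lim_{\epsilon\to0}\epsilon^rP_{\alpha(\epsilon)}(\xi)=\nu!\sum_{i=1}^N\Psi(a^i)\,\xi_{i,1}\cdots\xi_{i,\nu}.
\end{equation}
The gradient of the right side vanishes exactly when at least two variables vanish in each group. Its rank is therefore $\rho=2N$.

By (R1), $\rho(P_\alpha)\ge2N$ on a nonempty Zariski open set of $\alpha$. Such a set contains points with positive real coordinates. By (R1) and continuity we may then replace each $f_{\alpha_I}$ by a nearby element of $\cV$. With (R2) we conclude that {\bf $F$ has arbitrarily large rank on suitable finite dimensional subspaces of $\cV$}.

{\bf Step 3: Solving the equations near zero.} Let $\cB$ be a finite set of blocks that contains all sub-blocks of its members, and write $T=(T_B)_{B\in\cB}$. Among the coefficients of $T$ choose a maximal set $F_1,\dots,F_q$ of linearly independent functions on $\cV$. They are coordinates on $\cA_\cB$.

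There is a finite dimensional $E\subset\cV$ on which every nonzero homogeneous combination of the $F_i$ has rank at least $2q$, or is nonzero if its degree is one. For a single combination this is Step 2. By (R1) the same subspace works for nearby combinations. The combinations of a given degree form a compact projective space, so finitely many subspaces suffice. By (R2) we may take their sum.

For $0\ne\gamma\in\mathbb C^q$ let $\Sigma_\gamma\subset E$ be the zero set of $\nabla\sum_i\gamma_iF_i$, and let $P$ be the part of highest degree of $\sum_i\gamma_iF_i$. If $P$ is linear, $\Sigma_\gamma$ is empty. Otherwise the points at infinity of $\Sigma_\gamma$ satisfy $\nabla P=0$, so $\Sigma_\gamma$ has codimension at least $2q$.

The set where $dF_1,\dots,dF_q$ are dependent is the union of the $\Sigma_\gamma$ over $\gamma\in\mathbb P^{q-1}$. Its codimension is thus at least $q+1$. The set $F_1=\dots=F_q=0$ contains the origin and has codimension at most $q$. Hence there is $\eta_*\in E$ at which $T$ vanishes and $dT$ maps onto $\cA_\cB$.

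By homogeneity the same holds at $t\eta_*$ for every $t\neq0$. The implicit function theorem now shows that {\bf the image under $T$ of any neighborhood of $0$ in $E$ is a neighborhood of $0$ in $\cA_\cB$}.

{\bf Step 4: Moving the solution to high momenta.} Fix $n\ge2$. Let $D\subset\cA_\cB$ be a polydisc about $0$, in the coordinates $F_i$, contained in the image of $\{\eta\in E:\|\eta\|_n\le1/n\}$. For $y\in D$ and $R\ge1$ put $y^R_B(z)=R^{-\omega_B}y_B(Rz)$. The coefficient of $z^w$ is multiplied by $R^{|w|-\omega_B}\le1$, so $y^R\in D$.

Choose $\eta_R\in E$ with $\|\eta_R\|_n\le1/n$ and $T(\eta_R)=y^R$, and set $h_R=\eta_R(\cdot/R)$. The $\eta_R$ stay in a bounded subset of $E$. So $h_R$ is supported at momenta of order $R$, and Eq.~\eqref{hom} with Taylor's formula gives
\begin{equation}
A_B[h_R](z)=R^{\omega_B}A_B[\eta_R](z/R)=y_B(z)+O(1/R)\qquad(B\in\cB).
\end{equation}
This holds locally uniformly with all derivatives. No positive power of $R$ remains, because the Taylor coefficients were matched exactly.

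Insert $g=h_R$ and a fixed $f\in\cV$ into Eq.~\eqref{split}. A bridge of $S$ carries a bounded momentum, at which $h_R$ vanishes for large $R$. Therefore, for $B\in\cB$,
\begin{equation}
\lim_{R\to\infty}A_B[f+h_R]=\sum_{S\text{ without bridges}}\int_{B/S}\ \prod_{e\notin S}f(k_e)C_e(k_e)\prod_{B'}y_{B'}(z^{B'}), \label{step}
\end{equation}
again with all derivatives. Here $B'$ runs over the maximal blocks of $S$. The perturbation $h_R$ thus acts as the system of counterterms $y$.

{\bf Step 5: Iteration.} Suppose that $y$ is supported on blocks with exactly $\nu$ lines. If $B$ has fewer lines, only $S=\emptyset$ contributes to Eq.~\eqref{step}. If $B$ has $\nu$ lines, only $S=\emptyset$ and $S=B$ contribute. In both cases
\begin{equation}
T_B(f+h_R)\longrightarrow T_B(f)+y_B. \label{add}
\end{equation}

Given $\bc\in\cA$, start from $K=\chi_n$ and treat the line numbers $\nu$ occurring in $\cB$ in increasing order. Let $y\in\cA_\cB$ be the $\nu$-line part of $\bc-T(K-\chi)$ for the current $K$. Choose an integer $N$ with $y/N\in D$, and add to $K$ successively $N$ perturbations $h_R$ belonging to $y/N$. For the $i$th perturbation of the whole process, take $R$ so large that its support lies beyond that of the current $K$ and the error in Eq.~\eqref{add} is below $2^{-i}/n$.

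This corrects the blocks with $\nu$ lines and, up to these errors, preserves those with fewer. After finitely many steps we obtain $K_n$ with $T(K_n-\chi)$ within $1/n$ of $\bc$ on $\cB$. The perturbations have disjoint supports, so their sum has norm $\|\cdot\|_n$ at most $1/n$. There are countably many blocks, and we let $\cB$ exhaust them as $n\to\infty$. Theorem 1 now gives the main result.

\medskip\noindent{\bf Theorem 2.} \emph{For every $\bc\in\cA$ there is an underlying structure $K_n=\chi_n+h_n$, with $h_n=0$ for $|k|\le2n$ and $\|h_n\|_n\le1/n$, such that
\begin{equation}
\lim_{n\to\infty}A_G[K_n](p,m)=\Gamma_G[\bc](p,m)
\end{equation}
for all graphs, all Euclidean momenta and all positive masses. Hence $\bc\mapsto\Gamma[\bc]$ is a bijection from $\cA$ onto the set of limits of underlying structures.}\medskip

Since $0\in\cA$, existence is unconditional. We add three remarks.

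(1). {\bf No real underlying structure has a limit.} For real $K_n$ the scalar one-loop bubble at $p=0$ is at least $\int_{|k|\le\Lambda_n}(2\pi)^{-4}d^4k\,(k^2+m^2)^{-2}$, which diverges. An imaginary part is necessary, and by Theorem 2 an arbitrarily small one suffices. For the bubble alone, a plateau of height $i\epsilon$ and logarithmic length $l$ beyond the cutoff $\Lambda$ replaces $\ln\Lambda$ by $\ln\Lambda-\epsilon^2l$. The finite scale $\Lambda e^{-\epsilon^2l}$ survives the limit. If $\bc$ is real, so is $\Gamma[\bc]$, because $K_n$ and its complex conjugate then have the same agent constants.

(2). The relations that define $\cA$ can be found by algebra. By Step 1, a combination of $\nu$-line coefficients vanishes on $\cA$ exactly when the rational function \eqref{Phi} is zero.

(3). The limits can also be reached with finitely many heavy fields at each $n$. Put $u=1/(k^2+n^2)$, write $K_n=u^sg(u)$, and approximate $g$ uniformly by a polynomial. Then split the multiple pole into nearby simple poles. For large $s$, any finite set of amplitudes is continuous in the norm $\sup(1+k^2)^s|K|$, uniformly on compact sets of momenta and positive masses. A diagonal choice gives the same limits $\Gamma[\bc]$ with Pauli-Villars propagators whose heavy masses are at least $n$ and whose residues are complex.

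\section{The Callan-Symanzik equation graph by graph}

So far the unit of mass was $1$. We restore it as the agent scale $\bmu$ by using $K_n(k/\bmu)$. By Eq.~\eqref{hom} the limit is $\Gamma_G(z;\bmu)=\bmu^{\omega_G}\Gamma_G(z/\bmu)$, so that
\begin{equation}
\{z\cdot\partial_z+\bmu\partial_{\bmu}-\omega_G\}\,\Gamma_G=0. \label{WT}
\end{equation}
This is the scale identity, Eq.~(5) of Ref.~\cite{Yang}, now without a postulate. We next express $\bmu\partial_{\bmu}$ through local insertions, working at $\bmu=1$.

Let $\delta=(\delta_B)$ be polynomials of degree at most $\omega_B$. For a sub-block $B$ of $G$, let $A_{G/B}[f;\delta_B]$ be the amplitude in which $B$ is contracted to a vertex carrying $\delta_B(z^B)$. It is a finite combination of amplitudes of our class, with coefficients polynomial in $z$. So it has limits $W_{G/B}[\delta_B]$ and $\Gamma_{G/B}[\delta_B]$. We compare
\begin{equation}
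X_G^\lambda=(\omega_G-z\cdot\partial_z-\lambda\partial_\lambda)W_G^\lambda,\qquad Y_G^\lambda=\sum_{B\subseteq G}W^\lambda_{G/B}[\delta_B].
\end{equation}

Both have index $\omega_G$, vanish on bridges, solve the flow equation in (b), and obey the Leibniz rule with respect to factorization. For $X$ the last three statements hold because it is the derivative at $\bmu=1$ of $\bmu^{\omega_G}W_G^{\lambda/\bmu}(z/\bmu)$, which satisfies (a) and (b) for all $\bmu\le1$. For $Y$ the flow equation holds because the sub-blocks of $G$ avoiding $e$ are the sub-blocks of $G-e$. Its Leibniz rule holds because each sub-block lies in exactly one maximal block.

By the uniqueness argument of section two, $X=Y$ once their Taylor polynomials of degree $\omega_B$ agree at $\lambda=1$ on every block. This is the recursion
\begin{equation}
\delta_B=(\omega_B-z\cdot\partial_z)\bc_B-b_B,\qquad
b_B=\text{Taylor}_{\omega_B}\Big[\lambda\partial_\lambda W_B^\lambda+\sum_{B'\subsetneq B}W^\lambda_{B/B'}[\delta_{B'}]\Big]_{\lambda=1}, \label{rec}
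\end{equation}
which we take as the definition of $\delta$. By Eq.~\eqref{flow}, $b_B$ depends only on the agent constants of blocks with fewer lines than $B$.

The function $\Gamma_G(z;\bmu)$ is given by Eq.~\eqref{Gamma} with the rescaled $W$. Differentiating in $\bmu$ replaces one factor $W_H$ at a time by $X_H=Y_H$. We then sum first over the sets $S$ that contain a given $B$. With Eq.~\eqref{WT} this gives
\begin{equation}
\Big\{p\cdot\partial_p+\sum_em_e\partial_{m_e}-\omega_G\Big\}\Gamma_G+\sum_{B\subseteq G}\Gamma_{G/B}[\delta_B]=0. \label{CS}
\end{equation}
For general $\bmu$ the coefficient is $\bmu^{\omega_B}\delta_B(z/\bmu)$. Taking $G$ to be a block shows that Eq.~\eqref{CS} determines $\delta$.

We claim that $b$ and $\delta$ lie in $\cA$. Assume this for the part $\delta'$ of $\delta$ with fewer than $\nu$ lines, and fix $\cB$ as in Step 3. The first term of $b$ is a limit of $\lambda$ derivatives of $T(K_n(1-\chi_\lambda))$, so it lies in $\cA_\cB$. For the second term take $y=t\delta'$ with small $t$ in Eq.~\eqref{step}. The Taylor polynomials of the right side are limits of elements of $\cA_\cB$, and they are polynomial in $t$. Their term linear in $t$ is therefore in $\cA_\cB$. For $f=K_n-\chi$ and $n\to\infty$, its $\nu$-line part becomes the second term of $b$. Eq.~\eqref{rec} and the grading of $\cA$ complete the induction.

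Call $\bc$ \emph{harmonic} if every $\delta_B$ is homogeneous of degree $\omega_B$. This means that the anomaly coefficients do not depend on $\bmu$. Write $\bc_B^{(j)}$ for the part of degree $j$ in $z$. By Eq.~\eqref{rec} the condition is
\begin{equation}
\bc_B^{(j)}=\frac{b_B^{(j)}}{\omega_B-j}\qquad(j<\omega_B).
\end{equation}
It fixes the dimensionful constants recursively in the number of lines. The recursion stays in $\cA$, because $b\in\cA$ and $\cA$ is graded. By Theorem 2 the result is realized by an underlying structure.

For harmonic $\bc$, $\bmu\partial_{\bmu}\Gamma_G$ is a combination of amplitudes with fewer loops, with coefficients independent of $\bmu$. Trees do not depend on $\bmu$, so induction on the loop number gives the last statement below.

\medskip\noindent{\bf Theorem 3.} \emph{Every limit $\Gamma[\bc]$ obeys Eq.~\eqref{CS} with a unique $\delta$, and $\delta\in\cA$. For every choice in $\cA$ of the dimensionless constants $\bc_B^{(\omega_B)}$ there is exactly one harmonic $\bc\in\cA$. For it, an $L$-loop amplitude is a polynomial in $\ln\bmu$ of degree at most $L$.}\medskip

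For amplitudes defined by subtraction, graphwise renormalization group equations \cite{CK} and schemes with purely logarithmic scaling \cite{HW} are known. The new point in Theorem 3 is that they are attained inside $\cA$, and hence by limits of unsubtracted amplitudes.

\section{Constraints on local terms and on schemes}

Ref.~\cite{Yang} argues that finite local terms cannot be arbitrary, and that subtraction at Euclidean momenta is therefore questionable. We can now test both assertions for the underlying structures \eqref{US}.

Consider first the scalar bubble with equal masses. Its first derivatives in $p$ and $m$ converge by dominated convergence, so every limit has the form
\begin{equation}
\Gamma=\frac1{16\pi^2}\Big\{\ln\frac{\bmu^2}{m^2}+c-\int_0^1dx\,\ln\Big[1+x(1-x)\frac{p^2}{m^2}\Big]\Big\}.
\end{equation}
The constant $c$ is independent of $m$, which is the mass dependence found in Eq.~(36) of Ref.~\cite{Yang}. By Theorem 2 and Eq.~\eqref{diff}, every value of $c$ occurs.

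Other local terms are not free at all. The one-loop photon self-energy of QED at zero momentum is proportional to $\delta_{\mu\nu}$ times
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}K_n^2\,\frac{k^2+2m^2}{(k^2+m^2)^2}
=\int\frac{d^4k}{(2\pi)^4}K_n^2\Big[\frac1{k^2}-\frac{m^4}{k^2(k^2+m^2)^2}\Big]
\longrightarrow\kappa\bmu^2-\frac{m^2}{16\pi^2}. \label{QED}
\end{equation}
Power counting would allow any coefficient of $m^2$, but every underlying structure gives the same one. So the relations defining $\cA$ are real restrictions. Gauge invariance requires Eq.~\eqref{QED} to vanish. This can be arranged at one value of $m$ through $\kappa$, but not at all values at once. A mass independent form factor on the lines therefore cannot preserve the gauge Ward identities for all masses.

Finally consider $g\phi^4$ theory at a fixed mass $m>0$, and choose Euclidean subtraction points. We claim that the coefficients of $g^v$ at these points can be given arbitrary values in the 1PI four-point function ($v\ge2$), in the self-energy ($v\ge1$), and in its $p^2$ derivative ($v\ge2$).

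At order $g^v$ the four-point graphs have $\nu=2v-2$ lines and the self-energy graphs have $\nu=2v-1$. We proceed in increasing $\nu$. Add to $\bc$ an element $y\in\cA$ supported on $\nu$-line blocks. Graphs with fewer lines are unchanged. By Eq.~\eqref{diff} and factorization, the sum of the $\nu$-line graphs changes by $\sum_Bs_By_B$, where the $s_B$ are the weights of the $\phi^4$ blocks and have a common sign.

Such blocks exist for every $\nu$. For odd $\nu$ take a chain of $v-1$ bubbles closed by one line, and for even $\nu$ remove one bubble line from it. We may take for $y$ any multiple of a graded part of $T(f)$. For $f\ge0$ with large enough support, the part independent of $z$ makes $\sum_Bs_By_B$ a nonzero constant.

It remains to produce a $p^2$ term for odd $\nu\ge3$. For $f=k^2e^{-k^2}$ and $m=0$, a self-energy block is a positive multiple of $e^{-R_Bp^2}$. Here $R_B\ge0$ is the electrical resistance between the external vertices, and $R_B>0$ for the closed chain. So the $p^2$ terms cannot cancel in the sum. Removing $|k|\lesssim\epsilon$ smoothly from $f$ changes them by $O(\epsilon^2)$, since two derivatives cost $\epsilon^{-2}$ on a volume $\epsilon^4$. Removing very large $k$ is also harmless. Thus some $f\in\cV$ gives a nonzero $p^2$ term, which proves the claim.

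In particular, {\bf at any given mass, the momentum subtracted $\phi^4$ amplitudes are to all orders the limit of an underlying structure}. The constraint of Ref.~\cite{Yang} governs how the local terms change when $m$ is varied with that structure held fixed. It does not exclude this scheme.

\section{Summary}

We have proved that the limit $L_{\{\sigma\}}$ exists to all loop orders for suitable form factors, simultaneously for all massive theories with polynomial vertices and propagators of the form polynomial$/(k^2+m^2)$. Its possible values correspond one to one to the linear space $\cA$. Each obeys the scale identity and the CS equation graph by graph, and requiring scale independent anomaly coefficients fixes all the dimensionful agent constants.

The results are perturbative and Euclidean. The proof gives no bound on the highest scale in $K_n$, and the form factors are necessarily complex. We therefore make no claim that they define a unitary or gauge invariant underlying theory. In particular, the covariant all-loop problem raised in Ref.~\cite{Ans} is not settled here.

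\end{document}
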